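\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\title{A short proof of P\'olya's conjecture\\ for Neumann eigenvalues of annuli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Dai and Sun that every positive Neumann eigenvalue of a planar annulus satisfies P\'olya's inequality strictly. One argument treats all radius ratios and all energies. Reflecting the radial equation across the outer circle, in the logarithmic coordinate, produces a Schr\"odinger operator on the line. By a classical inequality, whose proof is included, the decay rates of its bound states add up to at least the Weyl term. A bound state with decay rate $\kappa$ then supplies $\lfloor\kappa\rfloor+1$ trial functions on the annulus. No Bessel-function estimate, lattice-point estimate or numerical verification is needed. Annular sectors of arbitrary aperture are covered by the same method.
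\end{abstract}

\section{Introduction}\label{sec:introduction}

Let $\Omega\subset\R^2$ be a bounded Lipschitz domain of area $|\Omega|$. List its Dirichlet and Neumann eigenvalues, with multiplicities, as
\[
 0<\lambda_1(\Omega)\le\lambda_2(\Omega)\le\cdots,
 \qquad
 0=\mu_0(\Omega)<\mu_1(\Omega)\le\cdots .
\]
By Weyl's law, both sequences are asymptotic to $4\pi k/|\Omega|$. P\'olya \cite{Polya1954} conjectured that this value separates them at every index:
\[
 \mu_k(\Omega)\le\frac{4\pi k}{|\Omega|}\le\lambda_k(\Omega),\qquad k\ge1.
\]
The case of tiling domains goes back to P\'olya \cite{Polya1961} and Kellner \cite{Kellner}. For general domains, the averaged estimates of Berezin, Li--Yau and Kr\"oger \cite{Berezin,LiYau,Kroger} give both inequalities up to a factor of two.

Filonov, Levitin, Polterovich and Sher settled the disk and circular sectors \cite{FLPSballs}, and later the Dirichlet problem on annuli \cite{FLPS}, by comparing eigenvalue counts with lattice counts. Very recently, Tang and Wang proved the strict Dirichlet and Neumann inequalities for simply connected planar domains \cite{TWD,TWN}. An annulus becomes simply connected when it is cut along a radius. The cut can only increase the Neumann count, however, so this does not transfer their lower bound to the annulus.

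For $0<r<R$, write
\[
 A=A_{r,R}=\{x\in\R^2:r<|x|<R\},\qquad D=R^2-r^2,
\]
so that $|A|=\pi D$. Put $\nu_k=\mu_k(A)$. The inclusive and strict counting functions are
\[
 N_A(\Lambda)=\#\{k\ge0:\nu_k\le\Lambda\},\qquad
 \mathcal M_A(\Lambda)=\#\{k\ge0:\nu_k<\Lambda\}.
\]

The Neumann conjecture for annuli was proved by Dai and Sun \cite[Theorem~1.1]{DS}. They divide the plane of radius ratios and frequencies into several regions, which are handled by Bessel-phase enclosures, floor-sum estimates, trial functions and tables of rational inequalities. Li \cite{LiShells} gave a second proof and extended the result to spherical shells in all dimensions. His argument compares sampling errors of inverse radial actions. It also relies on Bessel-phase bounds, together with separate variational estimates at low frequency and small width. Our purpose is to prove the theorem of Dai and Sun without these tools and without dividing the parameter range.

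\begin{theorem}\label{thm:main}
Let $0<r<R$. Then
\begin{equation}\label{eq:count}
 N_A(\Lambda)>\frac{R^2-r^2}{4}\Lambda\qquad(\Lambda\ge0),
\end{equation}
and the same inequality holds for $\mathcal M_A(\Lambda)$ when $\Lambda>0$. Moreover,
\begin{equation}\label{eq:eigenvalue}
 \nu_k(A_{r,R})<\frac{4k}{R^2-r^2}\qquad(k\ge1).
\end{equation}
\end{theorem}

The proof also yields the corresponding statement for sectors. Annular sectors are studied in \cite{DS,DSsectors}, and the statement below is also a special case of \cite{TWN}.

\begin{corollary}\label{cor:sectors}
For $0<\alpha<2\pi$, let $S=\{(s\cos\theta,s\sin\theta):r<s<R,\ 0<\theta<\alpha\}$. Then $\mu_k(S)<4\pi k/|S|$ for every $k\ge1$.
\end{corollary}

To prove Theorem~\ref{thm:main}, we fix the energy $\Lambda$ and treat the angular order as the spectral parameter. Let $-\kappa_j^2$ be the negative eigenvalues of $-\mathrm d^2/\mathrm dt^2-V$ on $\R$, where $V(t)=\Lambda R^2e^{-2|t|}$ for $|t|\le\log(R/r)$ and $V=0$ elsewhere. The whole argument is the chain
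\begin{equation}\label{eq:chain}
 \mathcal M_A(\Lambda)\ \ge\ \sum_j\bigl(\lfloor\kappa_j\rfloor+1\bigr)
 \ >\ \sum_j\kappa_j\ \ge\ \frac14\int_\R V\dd t\ =\ \frac{D\Lambda}{4}.
\end{equation}
For the first inequality, each even bound state provides a trial function in the angular orders $0,-1,\dots,-\lfloor\kappa_j\rfloor$. Each odd bound state, after its order is raised by one, provides a trial function in the orders $1,2,\dots,\lfloor\kappa_j\rfloor+1$. The shift is needed because the annulus has only one copy of order zero.

The last inequality in \eqref{eq:chain}, often called the reverse Lieb--Thirring inequality, is due to Glaser, Grosse and Martin \cite{GGM} and to Schmincke \cite{Schmincke}. We reproduce Schmincke's proof, which uses the commutation method of Darboux and Crum \cite{Crum}. The closest precedent for our argument is \cite{GGM}, where the logarithmic substitution relates the number of bound states of a radial potential in the whole plane to a sum $\sum\kappa_j$; see also \cite{CKMW}. The raising of the order is the classical Bessel recurrence \cite[Section~10.6]{NIST}, whose order-zero case is used in \cite[Lemma~2.1]{DS}. The idea of obtaining the area from an exact identity was suggested by the work of Tang and Wang, although none of their results is used. What we add is the reflection across the outer circle and the assignment of the two parities to complementary sets of angular orders. The papers \cite{DS,LiShells} also contain quantitative remainder estimates beyond Theorem~\ref{thm:main}, which we do not reprove.

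Section~\ref{sec:preliminaries} separates variables and proves three lemmas. Section~\ref{sec:proof} deduces Theorem~\ref{thm:main} and Corollary~\ref{cor:sectors}.

\section{Preliminaries}\label{sec:preliminaries}

Throughout this section $\Lambda>0$ is fixed, and
\[
 L=\log(R/r),\qquad W(t)=\Lambda R^2e^{-2t}\quad(0\le t\le L).
\]

\subsection{Radial forms}

By the min--max principle \cite{Davies}, $\mathcal M_A(\Lambda)$ is the largest dimension of a subspace of $H^1(A)$ on which the form $\int_A(|\nabla u|^2-\Lambda|u|^2)\dd x$ is negative definite. In the conformal coordinates $x=Re^{-t}(\cos\theta,\sin\theta)$, $0<t<L$, this form equals
\begin{equation}\label{eq:conformal}
 \int_0^{2\pi}\!\!\int_0^L\bigl(|u_t|^2+|u_\theta|^2-W|u|^2\bigr)\dd t\dd\theta .
\end{equation}
For real $m$, put
\[
 q_m[v]=\int_0^L\bigl(|v'|^2+(m^2-W)|v|^2\bigr)\dd t,\qquad v\in H^1(0,L),
\]
and let $n_m$ be the largest dimension of a subspace on which $q_m$ is negative definite. For a finite sum $u=\sum_{m\in\mathbb Z}v_m(t)e^{im\theta}$, the form \eqref{eq:conformal} is $2\pi\sum_m q_m[v_m]$. Since $n_{-m}=n_m$, it follows that
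\begin{equation}\label{eq:separation}
 \mathcal M_A(\Lambda)\ge\sum_{m\in\mathbb Z}n_m=\sum_{m=0}^\infty(n_m+n_{m+1}).
\end{equation}

\subsection{Bound states on the line}

Let $V$ be a bounded real function on $\R$ that vanishes outside $[-L,L]$, and let $T_V=-\mathrm d^2/\mathrm dt^2-V$ with domain $H^2(\R)$. We use the following textbook facts \cite[Chapter~9]{Teschl}. The negative spectrum of $T_V$ consists of finitely many simple eigenvalues $-\kappa_1^2,\dots,-\kappa_p^2$, where $\kappa_1>\dots>\kappa_p>0$ and $p\ge0$. The corresponding real eigenfunction $\phi_j$ is of class $C^1$ and has exactly $j-1$ zeros. On each component of $\{|t|\ge L\}$ it is a multiple of $e^{-\kappa_j|t|}$, so
\begin{equation}\label{eq:tails}
 \phi_j'(t)=\mp\kappa_j\phi_j(t)\qquad(\pm t\ge L).
\end{equation}

\begin{lemma}[Glaser--Grosse--Martin, Schmincke]\label{lem:sum}
For every such $V$,
\[
 \sum_{j=1}^p\kappa_j\ge\frac14\int_\R V\dd t .
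\]
\end{lemma}

\begin{proof}
We use induction on $p$. If $p=0$, then $\int V\chi^2\le\int(\chi')^2$ for every real $\chi\in H^1(\R)$. Let $\chi$ equal one on $[-L,L]$ and fall linearly to zero over a length $\ell$ on each side. Then $\int V\le2/\ell$, and letting $\ell\to\infty$ gives $\int V\le0$.

Suppose $p\ge1$. Since $\phi_1$ has no zeros, we may put $f=\phi_1'/\phi_1$. The eigenvalue equation and \eqref{eq:tails} give
\[
 f'+f^2=\kappa_1^2-V,\qquad f(t)=\mp\kappa_1\quad(\pm t\ge L).
\]
Thus $f$ and $f'$ are bounded. The potential $\widetilde V=V+2f'$ is again bounded and vanishes outside $[-L,L]$, and
\begin{equation}\label{eq:drop}
 \int_\R\widetilde V\dd t=\int_\R V\dd t-4\kappa_1 .
\end{equation}
The operators $P=\mathrm d/\mathrm dt-f$ and $P^*=-\mathrm d/\mathrm dt-f$, both with domain $H^1(\R)$, satisfy
\[
 P^*P=-\frac{\mathrm d^2}{\mathrm dt^2}+f^2+f'=T_V+\kappa_1^2,\qquad
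 PP^*=-\frac{\mathrm d^2}{\mathrm dt^2}+f^2-f'=T_{\widetilde V}+\kappa_1^2 .
\]
These two products have the same nonzero eigenvalues, because $P$ and $P^*$ carry the corresponding eigenfunctions of one product to eigenfunctions of the other. Zero is not an eigenvalue of $PP^*$, since the solutions of $-v'-fv=0$ are the multiples of $1/\phi_1\notin L^2(\R)$. Hence the negative eigenvalues of $T_{\widetilde V}$ are exactly $-\kappa_2^2,\dots,-\kappa_p^2$. The induction hypothesis gives $\int\widetilde V\le4(\kappa_2+\dots+\kappa_p)$, and \eqref{eq:drop} completes the proof.
\end{proof}

\subsection{Trial spaces and raising the order}

For $\sigma>0$, call $v$ a \emph{solution of order $\sigma$} if it is real, not identically zero, and satisfies
\begin{equation}\label{eq:ode}
 v''=(\sigma^2-W)v\quad\text{on }[0,L].
\end{equation}
We consider two sets of boundary conditions for such a solution:
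\begin{align}
 v'(0)&=0, & v'(L)&=-\sigma v(L);\tag{a}\label{bc:a}\\
 v'(0)&=\sigma v(0), & v(L)&=0.\tag{b}\label{bc:b}
\end{align}
In each case one of the conditions allows $v$ to be continued by a decaying exponential. This is why the solutions are good Neumann trial functions.

\begin{lemma}\label{lem:trial}
Let $m\ge0$ be real, and let $v_1,\dots,v_n$ be solutions of distinct positive orders $\sigma_1,\dots,\sigma_n\ge m$. If they all satisfy \eqref{bc:a}, or all satisfy \eqref{bc:b}, each with its own order, then $n_m\ge n$.
\end{lemma}

\begin{proof}
In case \eqref{bc:a}, extend $v_j$ to $I=(0,\infty)$ by $v_j(L)e^{-\sigma_j(t-L)}$ for $t>L$. In case \eqref{bc:b}, extend it to $I=(-\infty,L)$ by $v_j(0)e^{\sigma_jt}$ for $t<0$. The coefficient of the exponential is nonzero, since otherwise $v_j$ would have zero Cauchy data at the junction. Extend $W$ by zero.

The extended functions are $C^1$, belong to $H^2(I)$, and solve \eqref{eq:ode} on $I$. The products $v_iv_j'$ vanish at the finite endpoint of $I$. Integration by parts therefore gives
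\[
 \int_I(v_i'v_j'-Wv_iv_j)\dd t=-\sigma_j^2\int_Iv_iv_j\dd t .
\]
The left side is symmetric in $i$ and $j$, so both sides vanish for $i\ne j$. For $v=\sum_jc_jv_j$ with $(c_1,\dots,c_n)\ne0$, we obtain
\[
 q_m[v]+\int_{I\setminus[0,L]}\bigl(|v'|^2+m^2|v|^2\bigr)\dd t
 =\sum_{j=1}^n(m^2-\sigma_j^2)|c_j|^2\int_Iv_j^2\dd t\le0 .
\]
On $I\setminus[0,L]$, the derivative $v'$ is a nontrivial combination of distinct exponentials, so the integral on the left is positive. Hence $q_m[v]<0$. Thus the $v_j$ are linearly independent on $(0,L)$, and $q_m$ is negative definite on their span.
\end{proof}

The next lemma is the only place where the exponential form of $W$ matters.

\begin{lemma}\label{lem:raise}
Let $\phi$ be a solution of order $\kappa$ with $\phi(0)=0$ and $\phi'(L)=-\kappa\phi(L)$. Then
\[
 \psi=e^t(\phi'+\kappa\phi)
\]
is a solution of order $\kappa+1$, and it satisfies \eqref{bc:b} with $\sigma=\kappa+1$.
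\end{lemma}

\begin{proof}
Put $g=e^tW\phi$. The equation for $\phi$ and the identity $(e^tW)'=-e^tW$ give, respectively,
\[
 \psi'=(\kappa+1)\psi-g,\qquad
 g'=e^tW(\phi'-\phi)=W\psi-(\kappa+1)g .
\]
Consequently
\[
 \psi''=(\kappa+1)(\psi'+g)-W\psi=\bigl((\kappa+1)^2-W\bigr)\psi .
\]
The condition on $\phi$ at $L$ says that $\psi(L)=0$. The condition $\phi(0)=0$ gives $g(0)=0$, and hence $\psi'(0)=(\kappa+1)\psi(0)$. Finally, $\psi(0)=\phi'(0)\ne0$, so $\psi$ is not identically zero.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\Lambda>0$. Put $V(t)=W(|t|)$ for $|t|\le L$ and $V(t)=0$ otherwise, and let $\kappa_j$ and $\phi_j$, $1\le j\le p$, belong to $T_V$. By Lemma~\ref{lem:sum},
\begin{equation}\label{eq:weyl}
 \sum_{j=1}^p\kappa_j\ge\frac12\int_0^L\Lambda R^2e^{-2t}\dd t=\frac{D\Lambda}{4}.
\end{equation}
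In particular, $p\ge1$.

Since $V$ is even and the eigenvalues are simple, each $\phi_j$ is even or odd. Its restriction to $[0,L]$ is a solution of order $\kappa_j$, and $\phi_j'(L)=-\kappa_j\phi_j(L)$ by \eqref{eq:tails}. The even eigenfunctions therefore satisfy \eqref{bc:a}, and Lemma~\ref{lem:trial} gives
\begin{equation}\label{eq:even}
 n_m\ge\#\{j:\phi_j\text{ is even},\ \kappa_j\ge m\}\qquad(m\ge0).
\end{equation}
Lemma~\ref{lem:raise} turns the odd eigenfunctions into solutions of the distinct orders $\kappa_j+1$ that satisfy \eqref{bc:b}. Applying Lemma~\ref{lem:trial} with $m+1$ in place of $m$ gives
\begin{equation}\label{eq:odd}
 n_{m+1}\ge\#\{j:\phi_j\text{ is odd},\ \kappa_j\ge m\}\qquad(m\ge0).
\end{equation}
Insert \eqref{eq:even} and \eqref{eq:odd} into \eqref{eq:separation}, and then use \eqref{eq:weyl}:
\[
 \mathcal M_A(\Lambda)\ge\sum_{m=0}^\infty\#\{j:\kappa_j\ge m\}
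 =\sum_{j=1}^p\bigl(\lfloor\kappa_j\rfloor+1\bigr)
 >\sum_{j=1}^p\kappa_j\ge\frac{D\Lambda}{4}.
\]

This is the assertion for the strict count. Since $N_A\ge\mathcal M_A$ and $N_A(0)=1$, it implies \eqref{eq:count} for all $\Lambda\ge0$. At $\Lambda=4k/D$ with $k\ge1$, it gives $\mathcal M_A(\Lambda)\ge k+1$. Hence $\nu_k<4k/D$, which is \eqref{eq:eigenvalue}.
\end{proof}

Sectors require only the even bound states.

\begin{proof}[Proof of Corollary~\ref{cor:sectors}]
Keep the preceding notation, and let $\mathcal M_S$ be the strict Neumann count of $S$. Since $\phi_j$ has $j-1$ zeros, all of them simple, it is even exactly when $j$ is odd. As the $\kappa_j$ decrease, \eqref{eq:weyl} yields
\[
 \sum_{j\text{ odd}}\kappa_j\ge\frac12\sum_{j=1}^p\kappa_j\ge\frac{D\Lambda}{8}.
\]
Separate variables as in \eqref{eq:separation}, using the angular factors $\cos(\ell\pi\theta/\alpha)$, $\ell=0,1,2,\dots$. Inequality \eqref{eq:even} holds for all real $m\ge0$, and $|S|=\alpha D/2$. Hence
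\[
 \mathcal M_S(\Lambda)\ge\sum_{\ell=0}^\infty n_{\ell\pi/\alpha}
 \ge\sum_{j\text{ odd}}\Bigl(\Bigl\lfloor\frac{\alpha\kappa_j}{\pi}\Bigr\rfloor+1\Bigr)
 >\frac{\alpha}{\pi}\cdot\frac{D\Lambda}{8}=\frac{|S|\Lambda}{4\pi}.
\]
Taking $\Lambda=4\pi k/|S|$ proves the corollary.
\end{proof}

\par\medskip\noindent
\textbf{Use of AI tools.} The proof and the text were produced by an AI assistant.
\par\medskip\noindent
\textbf{Data availability.} The proofs use no data or machine computation.

\end{document}
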